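\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{L\'evy's problem on Gaussian quadratic forms and\\ the existence of marginals of non-central Wishart distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a linear space of quadratic forms on $\R^d$. We ask when the restriction to $L$ of the Laplace transform of a non-central Wishart distribution, with real shape parameter $p$, is the Laplace transform of a probability. In the central case we find all the spaces $L$ for which this marginal is infinitely divisible for every covariance: either $\dim L\le 2$, or the forms have a common linear factor. In particular every pair of variables in the second Wiener chaos is infinitely divisible, which proves a conjecture of Basse-O'Connor, Pedersen and Rohde. In the non-central case we show that two-dimensional marginals exist for all $p\ge 1/2$, whatever the order $d$ and the rank of the non-centrality, and that $1/2$ is optimal. We also extend the necessary rank condition of Letac and Massam to every $L$.
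\end{abstract}

\section{Introduction}

Denote by $\cS_d$ the space of real symmetric matrices of order $d$, by $\cP_d$ the cone of positive definite ones and by $\overline{\cP_d}$ its closure. For $p>0$ and $w,\Sigma\in\overline{\cP_d}$, consider the function defined near $0$ in $\cS_d$ by
\begin{equation}\label{phi}
\varphi(s)=\det(I_d+2\Sigma s)^{-p}\exp\left[-\tr\{s(I_d+2\Sigma s)^{-1}w\}\right].
\end{equation}
If $Y_1,\ldots,Y_n$ are independent with $Y_a\sim\mathcal N(\mu_a,\Sigma)$, then \eqref{phi} with $p=n/2$ and $w=\sum\mu_a\mu_a^\top$ is the Laplace transform of the non-central Wishart matrix $X=\sum Y_aY_a^\top$. For real $p$ and $\Sigma\in\cP_d$, Letac and Massam \cite{LM} proved that $\varphi$ is a Laplace transform exactly when $2p\ge d-1$, or when $2p$ is an integer not smaller than the rank of $w$.

Often only a few linear statistics $\tr(s_1X),\ldots,\tr(s_mX)$ are observed. Their joint law depends only on the restriction of $\varphi$ to $L=\mathrm{span}(s_1,\ldots,s_m)$, and this restriction can be a Laplace transform when $\varphi$ is not. We say that \emph{the marginal $\cM_L(p,w,\Sigma)$ exists} if there is a probability $P$ on the dual space $L^*$ such that
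$$
\int_{L^*}e^{-\langle s,y\rangle}P(dy)=\varphi(s)\qquad\text{for all $s\in L$ near $0$.}
$$
We identify $s\in\cS_d$ with the quadratic form $x\mapsto x^\top sx$.

The first question goes back to L\'evy \cite{Levy}, who showed that the Wishart distribution of order $2$ is not infinitely divisible and asked about its marginals. The law of the forms of $L$, evaluated at a centered Gaussian vector of covariance $\Sigma$, is infinitely divisible exactly when $\cM_L(p,0,\Sigma)$ exists for all $p>0$. For which $L$ is this always so? The second question is whether the restrictions on $p$ and on the rank of $w$ found in \cite{LM} survive in a marginal. To state the answers, put
$$
\rho(L)=\max_{x\in\R^d}\dim\{sx:\ s\in L\}.
$$
This is the largest number of algebraically independent forms in $L$. We prove the following.

\begin{itemize}
\item[(a)] The marginal $\cM_L(p,0,\Sigma)$ exists for all $p>0$ and all $\Sigma$ if and only if $\dim L\le2$ or the forms of $L$ have a common linear factor.
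\item[(b)] If $\dim L=2$, then $\cM_L(p,w,\Sigma)$ exists for all $w$ and $\Sigma$ if and only if $p\ge1/2$.
\item[(c)] For any $L$, if $\cM_L(p,w,\Sigma)$ exists for all $\Sigma$ and all $w$ of rank $k$, then $2p\ge\min\{k,\rho(L)-1\}$.
\end{itemize}

The case $\dim L=2$ of (a) is deduced from a recent theorem of Hein\"avaara on traces. Statement (b) needs a different method, since the laws involved are in general not infinitely divisible. We replace the cone $\overline{\cP_d}$ of non-centralities by a larger cone attached to a plane curve, and we apply a maximum principle there. We do not find the exact set of admissible $p$ for every $L$; what remains open is stated in Section~\ref{sec:comments}.

\section{Reduction of the problem and main results}\label{sec:reduction}

We use two classical facts.

\begin{lemma}\label{lem:laplace}
(i) Let $F$ be real analytic on an open convex set $D$. If $F$ is the Laplace transform of a positive measure on some non-empty open subset of $D$, then it is so on all of $D$.

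(ii) If Laplace transforms of probabilities converge to a finite limit on a neighborhood of $0$, then the limit is, near $0$, the Laplace transform of a probability.
\end{lemma}

\begin{proof}
For (i), restrict to a line meeting the open subset. On this line the integral converges on an interval, and by Landau's theorem \cite[Ch.~II, Theorem 5b]{Widder} a finite endpoint of the interval is a singular point. Hence no endpoint lies in $D$. Part (ii) is the continuity theorem for moment generating functions.
\end{proof}

By (i), the Laplace transform of an existing marginal equals $\varphi$ on the whole convex set of $s\in L$ such that $I_d+2\Sigma^{1/2}s\Sigma^{1/2}\in\cP_d$. By (ii), for fixed $L$,
\begin{equation}\label{closed}
\text{the set of $(p,w,\Sigma)$ such that $\cM_L(p,w,\Sigma)$ exists is closed in }(0,\infty)\times\overline{\cP_d}\times\overline{\cP_d}.
\end{equation}
So in the phrase ``for all $\Sigma$'' it makes no difference whether singular matrices are allowed.

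When $\Sigma\in\cP_d$, put $C=(2\Sigma)^{1/2}$, $Z=CsC$ and $W=C^{-1}wC^{-1}$. Since $I_d+2\Sigma s=C(I_d+Z)C^{-1}$, we have
\begin{equation}\label{reduced}
\varphi(s)=\det(I_d+Z)^{-p}\exp\left[-\tr\{WZ(I_d+Z)^{-1}\}\right].
\end{equation}

Our results are the next three propositions.

\begin{proposition}\label{prop:central}
For a linear subspace $L$ of $\cS_d$ the following are equivalent.
\begin{itemize}
\item[(i)] $\cM_L(p,0,\Sigma)$ exists for all $p>0$ and all $\Sigma$.
\item[(ii)] For some $p\in(0,1/2)$, $\cM_L(p,0,\Sigma)$ exists for all $\Sigma$.
\item[(iii)] Either $\dim L\le2$, or all the forms of $L$ are divisible by one non-zero linear form.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:pairs}
If $\dim L\le2$ and $p\ge1/2$, then $\cM_L(p,w,\Sigma)$ exists for all $w,\Sigma\in\overline{\cP_d}$.
\end{proposition}

\begin{proposition}\label{prop:rank}
Let $0\le k\le d$. If $\cM_L(p,w,\Sigma)$ exists for all $\Sigma$ and all $w\in\overline{\cP_d}$ of rank $k$, then $2p\ge\min\{k,\rho(L)-1\}$.
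\end{proposition}

The existence statements are proved in Sections~\ref{sec:central} and~\ref{sec:noncentral}, and the non-existence statements in Section~\ref{sec:nonexistence}. We first put the non-central results together. Call $L$ \emph{binary} if it is spanned by $\lambda_1^2,\lambda_1\lambda_2,\lambda_2^2$ for two independent linear forms $\lambda_1,\lambda_2$.

\begin{proposition}\label{prop:synthesis}
Let $\Lambda(L)$ be the set of $p>0$ such that $\cM_L(p,w,\Sigma)$ exists for all $w$ and $\Sigma$. If $\rho(L)\le2$ or $\rho(L)=d$, then
$$
\Lambda(L)=\{p>0:\ 2p\ge\rho(L)-1\}.
$$
For arbitrary $L$, a number $p\in(0,1/2)$ is in $\Lambda(L)$ if and only if $\dim L\le1$, and a number $p\in[1/2,1)$ is in $\Lambda(L)$ if and only if $\dim L\le2$ or $L$ is binary.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rank} with $k=d$, the condition $2p\ge\rho(L)-1$ is always necessary. If $\rho(L)=d$ it is sufficient, because the full non-central Wishart distribution then exists \cite[Proposition 6]{LM}. By Lemma~\ref{lem:forms} below, $\rho(L)\le1$ means that $\dim L\le1$, and $\rho(L)=2$ means that $\dim L=2$ or that $L$ is binary. It remains to prove existence in these three cases.

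If $\dim L\le1$, we may take $Z=z\,\mathrm{diag}(a_1,\ldots,a_d)$ in \eqref{reduced}, with $z\in\R$. We obtain a product of Laplace transforms of multiples of non-central gamma variables, for any $p>0$. The case $\dim L=2$ is Proposition~\ref{prop:pairs}. If $L$ is binary, its elements are $Bs'B^\top$ with $s'\in\cS_2$ and $B$ a fixed $d\times2$ matrix. Then $\varphi(Bs'B^\top)$ is the function \eqref{phi} of order $2$ with parameters $(p,B^\top wB,B^\top\Sigma B)$, and \cite{LM} applies for $p\ge1/2$.
\end{proof}

\begin{example}
If $L$ is the space of diagonal matrices, then $\rho(L)=d$. Thus the $d$-variate non-central gamma distribution exists for all $w$ and $\Sigma$ if and only if $2p\ge d-1$, exactly as for the full matrix.
\end{example}

\section{Infinitely divisible marginals}\label{sec:central}

In this section we prove that (iii) implies (i) in Proposition~\ref{prop:central}. By \eqref{closed} we may assume $\Sigma\in\cP_d$.

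We need the main theorem of Hein\"avaara \cite{Heinavaara}. For any two Hermitian matrices $A,B$ of the same order, there is a positive measure $\mu$ on $\R^2$ with the following property. If $f$ is measurable on $\R$, if $f(t)/t$ is locally integrable, and if $H_f(x)=\int_0^1f(xt)(1-t)t^{-1}dt$, then
$$
\tr H_f(z_1A+z_2B)=\int_{\R^2}f(\langle a,z\rangle)\,\mu(da),\qquad z\in\R^2.
$$
We only use the case $f(t)=t^k$ with $k\ge2$, which reads
\begin{equation}\label{moments}
\tr(z_1A+z_2B)^k=k(k+1)\int_{\R^2}\langle a,z\rangle^k\mu(da).
\end{equation}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
Suppose that $\dim L\le2$. By \eqref{reduced} we must consider $\det(I_d+Z)^{-p}$ with $Z=z_1A+z_2B$. The case $k=2$ of \eqref{moments} gives $\int\|a\|^2\mu(da)<\infty$. Letting $k$ be even and large shows that $\mu$ has bounded support. For small $z$ we can therefore write
\begin{align*}
-\log\det(I_d+Z)&=-\tr Z+\int_{\R^2}\sum_{k\ge2}(k+1)(-\langle a,z\rangle)^k\,\mu(da)\\
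&=-\tr Z+\int_{\R^2}\int_0^\infty\left(e^{-\tau\langle a,z\rangle}-1+\tau\langle a,z\rangle\right)\tau e^{-\tau}d\tau\,\mu(da).
\end{align*}
This is a L\'evy--Khintchine formula. Its L\'evy measure is the image of $\tau e^{-\tau}d\tau\,\mu(da)$ by $(\tau,a)\mapsto\tau a$, which is positive and has a finite second moment. Multiplying by any $p>0$ proves (i).

Suppose now that the forms have a common linear factor. After a linear change of variables, $\Sigma=I_d$ and the factor is $x_1$. It is enough to treat the space of all forms $ux_1^2+x_1(\eta_2x_2+\cdots+\eta_dx_d)$, on which $\varphi=(1+2u-\|\eta\|^2)^{-p}$. This is the Laplace transform of $(T,\sqrt T\,G)$, where $T$ is gamma with shape $p$ and scale $2$, and $G$ is an independent standard Gaussian vector of $\R^{d-1}$.
\end{proof}

\begin{example}\label{ex:chaos}
Any pair of variables in the second Wiener chaos is an $L^2$ limit of centered pairs of quadratic forms in finitely many standard Gaussian variables. It is therefore infinitely divisible. This covers the two-dimensional marginals of the Rosenblatt process. Likewise
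$$
(Y_1^2+\cdots+Y_j^2,\ Y_{j+1}^2+\cdots+Y_d^2)
$$
is infinitely divisible for every centered Gaussian vector $(Y_1,\ldots,Y_d)$.
\end{example}

\section{Existence of non-central pairs for $p\ge1/2$}\label{sec:noncentral}

For $A,B\in\cS_d$ and $z=(t,\xi)\in\R\times\R^2$, put $Z(z)=tI_d+\xi_1A+\xi_2B$. In view of \eqref{closed} and \eqref{reduced}, Proposition~\ref{prop:pairs} follows by setting $t=0$ in the next statement.

\begin{proposition}\label{prop:ternary}
Let $A,B\in\cS_d$, $W\in\overline{\cP_d}$ and $p\ge1/2$. Then
\begin{equation}\label{F}
F(z)=\det\{I_d+Z(z)\}^{-p}\exp\left[-\tr\left[WZ(z)\{I_d+Z(z)\}^{-1}\right]\right]
\end{equation}
is the Laplace transform of a probability on $\R^3$.
\end{proposition}

Before the proof we introduce a cone of generalized non-centralities and establish three of its properties.

\subsection{The cone $K$}

Let $q(z)=\det Z(z)$, $q_t=\partial q/\partial t$ and $e=(1,0,0)$. Let $\Omega$ be the open convex cone where $Z(z)\in\cP_d$, and let $\Gamma$ be the curve $q=0$ in the complex projective plane.

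The hypersurface $\det=0$ in the complex symmetric matrices is smooth outside the matrices of corank at least $2$, and these have codimension $3$. By Bertini's theorem, $\Gamma$ is smooth for all $(A,B)$ outside a proper algebraic subset. By Lemma~\ref{lem:laplace} we may therefore assume from now on that
$$
\Gamma\text{ is smooth}\qquad\text{and}\qquad p>1/2.
$$

For real $\xi\ne0$ write $q(t,\xi)=\prod_{j=1}^d\{t+\lambda_j(\xi)\}$, where $\lambda_1(\xi)\le\cdots\le\lambda_d(\xi)$ are the eigenvalues of $\xi_1A+\xi_2B$. They are distinct, since a multiple eigenvalue would give a singular point of $\Gamma$. Hence $q_t$ does not vanish on the compact set $\Gamma_\R$ of real points of $\Gamma$.

Let $V$ be the space of real homogeneous polynomials of degree $d-1$ in $z$. For $g\in V$, the quotient $c^g=g/q_t$ is a rational function on $\Gamma$, real and finite on $\Gamma_\R$. If $c^g_j(\xi)$ is its value at the point $(-\lambda_j(\xi),\xi)$, partial fractions give
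\begin{equation}\label{partial}
\frac{g(t,\xi)}{q(t,\xi)}=\sum_{j=1}^d\frac{c_j^g(\xi)}{t+\lambda_j(\xi)},\qquad\sum_{j=1}^dc_j^g(\xi)=g(e).
\end{equation}
In particular $\|g\|=\max_{\Gamma_\R}|c^g|$ is a norm on $V$. We define the closed convex cone
$$
K=\{g\in V:\ c^g\ge0\text{ on }\Gamma_\R\}.
$$
By \eqref{partial},
\begin{equation}\label{norm}
\|g\|\le g(e)\qquad\text{for all }g\in K.
\end{equation}
The cone $K$ contains $q_t$, for which $c^{q_t}=1$. It also contains $g_W(z)=\tr\{W\adj Z(z)\}$, because $c_j^{g_W}(\xi)=v_j^\top Wv_j$ with $v_j$ a unit eigenvector for $\lambda_j(\xi)$.

\subsection{Three properties of $K$}

\begin{lemma}\label{lem:sos}
For each $g\in K$ there are $h_1,\ldots,h_N\in V$ such that, for all real $\xi\ne0$ and all $j,k$,
\begin{equation}\label{sos}
\sum_{a=1}^Nc_j^{h_a}(\xi)\,c_k^{h_a}(\xi)=\delta_{jk}\,c_j^g(\xi).
\end{equation}
\end{lemma}

\begin{proof}
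Consider the B\'ezoutian
$$
b(t,t',\xi)=\frac{q(t,\xi)g(t',\xi)-q(t',\xi)g(t,\xi)}{t-t'}=\sum_{k,l=0}^{d-1}b_{kl}(\xi)\,t^k(t')^l,
$$
where $b_{kl}$ is homogeneous of degree $2d-2-k-l$. By \eqref{partial},
\begin{equation}\label{bezout}
b(t,t',\xi)=\sum_{j=1}^dc^g_j(\xi)\prod_{i\ne j}\{t+\lambda_i(\xi)\}\{t'+\lambda_i(\xi)\}.
\end{equation}
Thus the matrix $(b_{kl}(1,x))$ is positive semidefinite for every real $x$.

A real symmetric matrix of polynomials in one variable which is positive semidefinite on $\R$ equals $H(x)^\top H(x)$ for some rectangular matrix $H$ of real polynomials \cite{Jakubovic,CLR}. In our case $\sum_aH_{ak}(x)^2=b_{kk}(1,x)$, so $H_{ak}$ has degree at most $d-1-k$. Hence there is $h_a\in V$ with $h_a(t,1,x)=\sum_kH_{ak}(x)t^k$. By homogeneity
$$
\sum_ah_a(t,\xi)h_a(t',\xi)=b(t,t',\xi)
$$
for all $\xi$. Taking $t=-\lambda_j(\xi)$ and $t'=-\lambda_k(\xi)$ and using \eqref{bezout} gives \eqref{sos}.
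\end{proof}

A smooth plane curve is irreducible. So if $g\in K$ is not zero, the set $S_g$ of zeros of $c^g$ in $\Gamma_\R$ is finite.

\begin{lemma}\label{lem:interpolation}
Let $g\in K$, $g\ne0$. Every real function on $S_g$ is the restriction of $c^r$ for some $r\in V$.
\end{lemma}

\begin{proof}
On the smooth plane curve $\Gamma$, the global sections of $\cO(n)$ are the restrictions of the homogeneous polynomials of degree $n$, and the canonical bundle is $\cO(d-3)$. Regard $S=S_g$ as a reduced divisor. If $H^1(\Gamma,\cO(d-1)(-S))=0$, we can interpolate with a complex polynomial and take its real part. By Serre duality it is therefore enough to show that $H^0(\Gamma,\cO(-2)(S))=0$.

Suppose not. This space is stable under complex conjugation, so it contains a real element $\sigma\ne0$. Since $c^g\ge0$ on $\Gamma_\R$, the section $g$ vanishes to order at least $2$ at each point of $S$. Hence $\sigma^2g$ is a non-zero holomorphic section of $\cO(d-5)$. It follows that $d\ge5$ and that $\sigma^2g$ is given by a real homogeneous polynomial $f_0\ne0$ of degree $d-5$.

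Put $f=\xi_1^4f_0\in V$. Then $c^f=(\xi_1^2\sigma)^2c^g$, where $\xi_1^2\sigma$ is a real rational function on $\Gamma$. Thus $f\in K$. But $f(e)=0$, so \eqref{norm} gives $f=0$, a contradiction.
\end{proof}

The next lemma is the only place where $p>1/2$ is used. We write $D_f$ for the derivative in the direction $f\in V$.

\begin{lemma}\label{lem:minimum}
Let $u$ be a $C^2$ function on $V$ whose restriction to $K$ has a minimum at $g$, and let $h_1,\ldots,h_N$ satisfy \eqref{sos}. Then
$$
p\,D_{q_t}u(g)+\sum_{a=1}^ND_{h_a}^2u(g)\ge0.
$$
\end{lemma}

\begin{proof}
If $g=0$, all the $h_a$ vanish and the claim follows from $q_t\in K$. Let $g\ne0$. By \eqref{sos}, the rational functions $\theta_a=(c^{h_a})^2/c^g$ are non-negative and have sum $1$ on $\Gamma_\R\setminus S_g$. Being bounded, they extend continuously to $\Gamma_\R$.

Choose $\gamma>0$ with $2N\gamma<p-1/2$. By Lemma~\ref{lem:interpolation} there is $r_a\in V$ such that $c^{r_a}=\theta_a/4+\gamma$ on $S_g$. For real $\delta$, completing the square gives
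$$
c^g+\delta c^{h_a}+\delta^2c^{r_a}\ge\delta^2\left(c^{r_a}-\theta_a/4\right)\qquad\text{on }\Gamma_\R.
$$
The right-hand side is non-negative on an open neighborhood of $S_g$ which does not depend on $\delta$. Outside this neighborhood $c^g$ has a positive lower bound. Therefore $g+\delta h_a+\delta^2r_a\in K$ for all small $\delta$ of either sign. Along this curve $u$ has a minimum at $\delta=0$, and so
\begin{equation}\label{second}
D^2_{h_a}u(g)+2D_{r_a}u(g)\ge0.
\end{equation}

Now let $f=p\,q_t-2\sum_ar_a$. On $S_g$ we have $c^f=p-1/2-2N\gamma>0$. Hence $g+\delta f\in K$ for small $\delta>0$, and $D_fu(g)\ge0$. Adding this inequality to the $N$ inequalities \eqref{second} proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ternary}}

For $\varepsilon\in[0,1]$, $g\in V$ and $z\in\Omega$ define
$$
R(\varepsilon,g,z)=\frac{g(e)\,q(e+\varepsilon z)-g(e+\varepsilon z)}{\varepsilon\,q(e+\varepsilon z)},\qquad
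G(\varepsilon,g,z)=q(e+\varepsilon z)^{-p}\,e^{-R(\varepsilon,g,z)}.
$$
Since $q(e)=1$, the numerator of $R$ is a polynomial divisible by $\varepsilon$. Thus $R$ and $G$ are smooth up to $\varepsilon=0$. The function $R$ is linear in $g$, and $R(0,g,z)$ is also linear in $z$. At the other end, $G(1,g_W,z)=F(z)$.

\medskip\noindent\emph{First step: an equation for $G$.} Let $z=(t,\xi)\in\Omega$ with $\xi\ne0$, and put
$$
x_j=\frac{t+\lambda_j(\xi)}{1+\varepsilon\{t+\lambda_j(\xi)\}}>0.
$$
From \eqref{partial} we get
\begin{equation}\label{R}
R(\varepsilon,g,z)=\sum_{j=1}^dc_j^g(\xi)\,x_j.
\end{equation}
Since $\partial_\varepsilon x_j=-x_j^2$ and $\partial_\varepsilon\log q(e+\varepsilon z)=\sum_jx_j$, we have
$$
\partial_\varepsilon G=\Big\{-p\sum_jx_j+\sum_jc_j^g(\xi)x_j^2\Big\}G.
$$
Let $g\in K$, and let $h_1,\ldots,h_N$ be given by Lemma~\ref{lem:sos}. By \eqref{R} and \eqref{sos},
$$
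R(\varepsilon,q_t,z)=\sum_jx_j,\qquad\sum_aR(\varepsilon,h_a,z)^2=\sum_jc_j^g(\xi)x_j^2.
$$
As $D_fG=-R(\varepsilon,f,z)G$ for every $f\in V$, we obtain at the point $g$
\begin{equation}\label{pde}
\partial_\varepsilon G=p\,D_{q_t}G+\sum_{a=1}^ND^2_{h_a}G.
\end{equation}
By continuity \eqref{pde} holds for all $z\in\Omega$. The $h_a$ depend on $g$ but not on $z$, so \eqref{pde} can be differentiated in $z$.

\medskip\noindent\emph{Second step: the maximum principle.} Fix $z\in\Omega$, $n\ge0$ and $v_1,\ldots,v_n\in\Omega$, and let
$$
u(\varepsilon,g)=(-1)^n\,\partial_{v_1}\cdots\partial_{v_n}G(\varepsilon,g,z),
$$
the derivatives being taken in $z$. We claim that $u\ge0$ on $[0,1]\times K$.

For $g\in K$ the linear form $R(0,g,\cdot)$ is non-negative on $\Omega$, by \eqref{R}. Hence
$$
u(0,g)=e^{-R(0,g,z)}\prod_{i=1}^nR(0,g,v_i)\ge0.
$$
Next, let $\ell>0$ be the smallest eigenvalue of $Z(z)$. By \eqref{partial}, \eqref{norm} and \eqref{R}, we have $R(\varepsilon,g,z)\ge\|g\|\,\ell/(1+\ell)$ on $[0,1]\times K$. The function $u$ is $e^{-R}$ times a polynomial in $g$ whose coefficients are continuous in $\varepsilon$. Thus $u\to0$ as $\|g\|\to\infty$ in $K$, uniformly in $\varepsilon$.

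If the claim were false, $e^{-\varepsilon}u$ would therefore attain a negative minimum on $[0,1]\times K$, at a point $(\varepsilon_0,g)$ with $\varepsilon_0>0$. At this point $\partial_\varepsilon u\le u<0$. On the other hand, \eqref{pde} and Lemma~\ref{lem:minimum} applied to $u(\varepsilon_0,\cdot)$ give $\partial_\varepsilon u\ge0$. This contradiction proves the claim.

\medskip\noindent\emph{Third step: conclusion.} Taking $\varepsilon=1$ and $g=g_W$, we find that $(-1)^n\partial_{v_1}\cdots\partial_{v_n}F\ge0$ on $\Omega$ for all $n$ and all $v_i\in\Omega$. In other words, $F$ is completely monotone on $\Omega$. By the Bernstein--Hausdorff--Widder--Choquet theorem (\cite{Choquet}, see also \cite[Section 2]{SS}), a completely monotone function on an open convex cone is the Laplace transform of a positive measure on the dual cone. By Lemma~\ref{lem:laplace}(i) the representation extends to $\Omega-e$, which contains $0$. Since $F(0)=1$, the measure is a probability.\hfill$\square$

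\subsection{Two examples}

\begin{example}
Let $P_1,P_2$ be any two real polynomials of degree at most $2$, and let $Y$ be a Gaussian vector. Adjoining to $Y$ a constant coordinate turns $P_1,P_2$ into quadratic forms, so the law of $(P_1(Y),P_2(Y))$ is given by some $\cM_L(1/2,w,\Sigma)$. Its convolution power of order $\tau$ corresponds to $\cM_L(\tau/2,\tau w,\Sigma)$. By Proposition~\ref{prop:pairs} it exists for every real $\tau\ge1$.
\end{example}

\begin{example}\label{ex:hyperbolic}
By the theorem of Helton and Vinnikov \cite{HV,LPR}, every homogeneous polynomial $q$ in three variables which is hyperbolic with respect to $e$, with $q(e)=1$, has the form $\det Z(z)$. Proposition~\ref{prop:ternary} with $W=0$ then shows that $q^{-p}$ is completely monotone on the hyperbolicity cone for all $p\ge1/2$. The determinant on $\cS_2$ shows that $1/2$ is optimal.
\end{example}

\section{A lemma on spaces of quadratic forms}

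Say that a two-dimensional subspace $U$ of $\R^d$ is \emph{full} for $L$ if every quadratic form on $U$ is the restriction of a form of $L$. Let $Q:\R^d\to L^*$ be defined by $\langle s,Q(x)\rangle=x^\top sx$. Then $\rho(L)$ is the maximal rank of the differential of $Q$.

\begin{lemma}\label{lem:forms}
(i) If $\dim L\ge3$ and no plane is full, the forms of $L$ have a common linear factor.

(ii) If $\dim L\le2$, then $\rho(L)=\dim L$. If $\dim L\ge3$, then $\rho(L)\ge3$ unless $L$ is binary, in which case $\rho(L)=2$.
\end{lemma}

\begin{proof}
(i) Assume first that $\dim L=3$. Given $x$ with $Q(x)\ne0$, choose a basis $f_0,f_1,f_2$ of $L$ with $f_0(x)=1$ and $f_1(x)=f_2(x)=0$. Write $f_i(\cdot,\cdot)$ for the associated bilinear forms and put $\lambda_i=f_i(x,\cdot)$. Since no plane is full, the matrix with rows $(f_i(x),f_i(x,y),f_i(y))$, $i=0,1,2$, is singular for all $y$. This means that
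\begin{equation}\label{syzygy}
\lambda_1f_2=\lambda_2f_1.
\end{equation}

If $\lambda_1=\lambda_2=0$ for every such $x$, the map from $x$ to the line $\R Q(x)$ has zero differential, and all the forms of $L$ are proportional. So we can choose $x$ with $(\lambda_1,\lambda_2)\ne(0,0)$. As $f_1,f_2$ are independent, \eqref{syzygy} shows that $\lambda_1,\lambda_2$ are independent, and then that $f_1,f_2$ have a common linear factor.

Since $\lambda_0(x)=1$ and $\lambda_1(x)=\lambda_2(x)=0$, the differential of $Q$ has rank $3$ at $x$. It follows that $Q$ is open near $x$ and that the same reasoning applies at all nearby points. Hence every two-dimensional subspace of $L$ close to $\mathrm{span}(f_1,f_2)$ has a common linear factor. In particular every $f\in L$ close to $f_2$ shares a linear factor with $f_1$. Up to scalars $f_1$ has at most two linear factors. An open subset of $L$ cannot be covered by two proper subspaces, so one of these factors divides all of $L$.

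If $\dim L>3$, fix $f_1\ne0$ in $L$. Any $f\in L$ lies with $f_1$ in a three-dimensional subspace of $L$, and so shares a linear factor with $f_1$. We conclude as before.

(ii) Two forms whose gradients are everywhere dependent have a constant ratio. This gives the first assertion, and the value of $\rho$ for a binary space is clear. Let $\dim L\ge3$.

Suppose that the forms have a common factor $\ell$, and take $x$ with $\ell(x)\ne0$. The differential of $\ell\lambda$ at $x$ is $\ell(x)\lambda+\lambda(x)\ell$. If it vanishes, evaluating it at $x$ gives $\lambda(x)=0$, and then $\lambda=0$. Thus $\rho(L)=\dim L\ge3$.

Otherwise there is a full plane $U$, by (i). Assume $\rho(L)\le2$. The Zariski closure of $Q(\C^d)$ is irreducible of dimension $\rho(L)$, and it contains the Zariski closure of $Q(U)$, which has dimension $2$. The two closures coincide. So every polynomial relation between forms of $L$ which holds on $U$ holds everywhere. Hence $L$ has a basis $f_1,f_2,f_3$ restricting to $x_1^2,x_1x_2,x_2^2$ on $U$, and $f_1f_3=f_2^2$. If $f_1$ were square-free it would divide $f_2$, which is impossible. Therefore $f_1=\lambda_1^2$. In the same way $f_3=\lambda_2^2$, so $f_2=\pm\lambda_1\lambda_2$ and $L$ is binary.
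\end{proof}

\section{Marginals that do not exist}\label{sec:nonexistence}

Both proofs use \eqref{closed} to pass to a covariance of low rank.

\begin{proof}[End of the proof of Proposition~\ref{prop:central}]
Clearly (i) implies (ii). Suppose that (ii) holds and (iii) fails. By Lemma~\ref{lem:forms} there is a full plane $U$. Let $B$ be a $d\times2$ matrix whose columns span $U$. By \eqref{closed}, the marginal exists for $\Sigma=BB^\top/2$, and in this case $\varphi(s)=\det(I_2+B^\top sB)^{-p}$. The map $s\mapsto B^\top sB$ sends $L$ onto $\cS_2$. Restricting to a complement of its kernel, we obtain a random matrix $X$ of $\cS_2$ with Laplace transform $\det(I_2+s)^{-p}$.

For every $x\ne0$ the variable $x^\top Xx$ has a gamma distribution, so $X\in\overline{\cP_2}$ almost surely. But $\E(X_{11}X_{22})=p^2$ and $\E(X_{12}^2)=p/2$. Hence $\E(\det X)=p(p-1/2)<0$, a contradiction.
\end{proof}

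\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Let $j=\min\{k,\rho(L)-1\}$; we may assume $j\ge1$. For generic $x\in\R^d$, the linear forms $s\mapsto\mu^\top sx$ on $L$, with $\mu\in\R^d$, make up a space of dimension $\rho(L)$, and its element $u(s)=x^\top sx$ is not zero. Choose $\mu_1,\ldots,\mu_j$ so that $u$ and the forms $\eta_a(s)=\mu_a^\top sx$ are independent.

The matrix $w=\sum_a\mu_a\mu_a^\top$ is a limit of positive semidefinite matrices of rank $k$. By \eqref{closed}, the marginal exists for this $w$ and for $\Sigma=xx^\top/2$. Since $s(I_d+xx^\top s)^{-1}=s-sxx^\top s/(1+u)$, formula \eqref{phi} becomes
$$
\varphi(s)=e^{-\tr(sw)}(1+u)^{-p}\exp\{\|\eta\|^2/(1+u)\}.
$$
After a translation we obtain a random vector $(T,U)$ of $\R\times\R^j$ such that
$$
\E\left(e^{-uT-\langle\eta,U\rangle}\right)=(1+u)^{-p}\exp\{\|\eta\|^2/(1+u)\},\qquad u>-1,\quad\eta\in\R^j.
$$
Taking $u=\tau>0$ and $\eta=\tau b$ gives $\E[\exp\{-\tau(T+\langle b,U\rangle+\|b\|^2)\}]\le1$. Letting $\tau\to\infty$, we see that almost surely $T+\langle b,U\rangle+\|b\|^2\ge0$ for all rational $b$. Hence $4T\ge\|U\|^2$. Since $\E(T)=p$ and $\E(\|U\|^2)=2j$, we get $2p\ge j$.
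\end{proof}

\begin{remark}
For $L=\cS_d$ and $\Sigma\in\cP_d$, existence depends only on $p$ and on the rank of $w$ \cite[Proposition 1]{LM}. Since $\rho(\cS_d)=d$, the argument above recovers the non-existence results \cite[Propositions 4 and 5]{LM} without zonal polynomials.
\end{remark}

\section{Bibliographical comments and open questions}\label{sec:comments}

For the full matrix, the central existence theorem is due to Gindikin \cite{Gindikin}. The non-central one was conjectured and partly proved by Mayerhofer \cite{Mayerhofer}. It was completed by Letac and Massam \cite{LM} and by Graczyk, Ma\l ecki and Mayerhofer \cite{GMM}, and extended to symmetric cones in \cite{Mayerhofer2}. Our $w$ is twice the one in the formulas of \cite{LM}.

After L\'evy's note \cite{Levy}, Vere-Jones \cite{VJ} proved that the squares of two centered jointly Gaussian variables form an infinitely divisible pair. For the squares of all the coordinates and a given $\Sigma$, the criterion is that of Griffiths \cite{Griffiths} and Bapat \cite{Bapat}. Marcus and Rosen \cite{MR} studied squares with non-zero means. Pairs of sums of squares were studied by Basse-O'Connor, Pedersen and Rohde \cite{BPR}, following earlier work of Shanbhag. They gave sufficient conditions, and conjectured infinite divisibility when each sum has two terms. Example~\ref{ex:chaos} contains their conjecture. The common-factor case of Proposition~\ref{prop:central} is the familiar normal variance mixture, and the negative value of $\E(\det X)$ in Section~\ref{sec:nonexistence} is the classical obstruction for order $2$.

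The difficult ingredient for central pairs is Hein\"avaara's theorem \cite{Heinavaara}, which extends Stahl's solution \cite{Stahl} of the Bessis--Moussa--Villani conjecture. Our part in Proposition~\ref{prop:central} is the passage from that theorem to a L\'evy measure, which we have not seen elsewhere, and the classification of the spaces $L$.

In Section~\ref{sec:noncentral}, $K$ is the cone of interlacers of Kummer, Plaumann and Vinzant \cite{KPV}. Factoring a B\'ezout or Hermite matrix as in Lemma~\ref{lem:sos} is a standard tool for determinantal representations; see for instance \cite{NPT}. The positivity argument of Lemma~\ref{lem:interpolation} is of the kind used by Vinnikov \cite{Vinnikov} for line bundles on real curves. Equation \eqref{pde} is modeled on the backward equation of Bru's Wishart process \cite{Bru}. On $\overline{\cP_d}$ the corresponding boundary condition is $2p\ge d-1$ \cite{CFMT}; Lemma~\ref{lem:minimum} shows that on the larger cone $K$ the threshold drops to $2p=1$.

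Example~\ref{ex:hyperbolic} for $q=z_1z_2+z_1z_3+z_2z_3$ underlies a theorem of Szeg\H{o}; see Scott and Sokal \cite{SS}. Wei \cite{Wei} recently proved that $q^{-p}$ is completely monotone for $p\ge4096n^2$ when $q$ is hyperbolic in $n$ variables. This implies that $\cM_L(p,0,\Sigma)$ exists for $p\ge4096(\dim L+1)^2$.

Two questions are left open. First, is $2p\ge\rho(L)-1$ sufficient for $p\in\Lambda(L)$ for every $L$? Proposition~\ref{prop:synthesis} gives a positive answer when $\rho(L)\le2$ or $\rho(L)=d$. Our method does not reach the general case, because positive semidefinite polynomial matrices in several variables need not factor as in Lemma~\ref{lem:sos}. Second, let $k(L)$ be the largest dimension of a subspace of $\R^d$ on which $L$ induces all quadratic forms. Does $\cM_L(p,0,\Sigma)$ exist for all $\Sigma$ whenever $2p\ge k(L)-1$? Proposition~\ref{prop:central} and Lemma~\ref{lem:forms} prove this for $k(L)=1$, and the case $k(L)=d$ is part of Gindikin's theorem.

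\end{document}
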